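\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Proj}{\mathsf{Pj}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Covariate-Adaptive Randomization That Dominates\\[4pt]
Simple Randomization in Finite Samples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Covariate-adaptive randomization (CAR) balances specified covariates, but it can leave
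other covariates less balanced than simple randomization does. Recent procedures remove
this defect asymptotically. We show that it can be removed exactly when the units are
independent and identically distributed. For every allocation ratio and every bounded
feature map, we construct a procedure under which the specified imbalance is bounded in
mean square, while the imbalance of any other covariate, observed or not, has mean zero
and a variance no larger than under simple randomization, for every sample size and
every distribution. We then obtain the same comparison for the whole moment generating
function of every additive statistic, so that all Chernoff bounds for simple
randomization remain valid. This stronger property is compatible with bounded imbalance
under equal allocation and with polylogarithmic imbalance under any ratio. It is also
compatible with balancing any $q=o(n)$ features, which is the largest possible range.
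\end{abstract}

\section{Introduction}

Clinical trials use covariate-adaptive randomization (CAR) to make the treatment groups
alike in the prognostic factors recorded at enrolment (Pocock and Simon, 1975). Let
$T_i=1$ or $0$ according as the $i$-th unit receives treatment 1 or 2, let
$\rho:(1-\rho)$ be the target ratio, and put $\nu=\rho(1-\rho)$. The imbalance of a
characteristic $Z$ of the units is
$$D_n(Z)=\sum_{i=1}^n(T_i-\rho)Z_i .$$
In the formulation of Ma et al.\ (2024), one specifies features
$\phi(X)\in\mathbb R^q$ of the covariates $X$ and tries to keep
$\Lambda_n=D_n(\phi(X))$ small. The danger is that the unspecified characteristics pay
for it. Under simple randomization, $D_n(Z)$ has mean zero and variance
$n\nu\Ex Z^2$. Under minimization the variance can be larger (Zhao et al., 2024), and
for $\rho\ne1/2$ the mean can be of order $n$ (Liu, Hu and Ma, 2025). These defects,
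known as variance inflation and shift, can invalidate the usual tests.

Zhang (2026) removed both defects in the limit by weakening the feedback as the trial
proceeds, which lets $\Lambda_n$ grow like $n^{\gamma/2}$, $0<\gamma<1$. Fang and Ma
(2026) obtained $\Lambda_n=O_P(1)$ with no asymptotic shift, but without a comparison of
variances. Tao and Zhang (2026b) obtained bounded imbalance and the asymptotic variance
comparison for the margins of discrete covariates, and Tao and Zhang (2026a) allowed $q$
to diverge. All these comparisons are limit theorems. They give no guarantee for a trial
of a given size; see Remark \ref{rk:1}(i). The finite-sample theory describes instead a
trade-off between balance and robustness (Efron, 1971; Harshaw et al., 2024; Arbour et
al., 2022), in which the variance bound for an unspecified characteristic exceeds the
variance under simple randomization.

The purpose of this paper is to show that no such trade-off exists in the sampling model
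of the CAR literature. Let $O_i$ collect everything about the $i$-th unit, including
unobserved covariates and potential responses, and let the $O_i$ be independent copies
of $O$. We consider two properties, each required for \emph{every} distribution of $O$:
\begin{gather}
\Ex D_n(Z)=0\quad\text{and}\quad \Ex D_n(Z)^2\le n\nu\,\Ex Z^2
 \qquad\text{for all square integrable }Z=Z(O);\tag{V}\label{V}\\
\Ex\prod_{i=1}^n h(T_i,O_i)\le\big\{\rho\,\Ex h(1,O)+(1-\rho)\,\Ex h(0,O)\big\}^n
 \qquad\text{for all }h\ge0.\tag{E}\label{E}
\end{gather}
Simple randomization gives equality in both. Property \eqref{V} excludes shift and
variance inflation exactly. Property \eqref{E} says that no additive statistic has an
inflated moment generating function. Stratified permuted blocks have both properties,
but they balance only the strata, whose number grows exponentially with the number of
covariates. We prove the following.
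\begin{enumerate}
\item For every $\rho$ and every bounded $\phi$, one procedure has
$\sup_n\Ex\|\Lambda_n\|^2<\infty$ and satisfies \eqref{V} for all $n$. If $\rho=1/2$ it
also satisfies \eqref{E} for all $n$. For any $\rho$, a version tuned to the planned
sample size satisfies \eqref{E} with $\Lambda_n=O_P(\log^3n)$ (Theorem \ref{thm:C}).
\item For every $\rho$ and every $\phi$, an elementary procedure satisfies \eqref{V} and
\eqref{E} for all $n$. Under fourth moment conditions it balances $\phi$ and has a
closed-form normal limit whenever $q=o(n)$ (Theorem \ref{thm:A}). No sequential
procedure balances standardized features beyond this range (Proposition \ref{prop:low}).
\item For $\rho=1/2$, properties \eqref{V} and \eqref{E} can be combined with
$\Ex\|\Lambda_n\|^2=O(q^2\log(1+n/q))$ for $q$ bounded features, which is optimal up to
the logarithm (Theorem \ref{thm:B}).
\end{enumerate}

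Our procedures add a random offset to the imbalance and keep the law of the sum fixed.
This device comes from online discrepancy theory: see the Gaussian fixed point walk of
Liu, Sah and Sawhney (2022) and the later walks of Smirnov and Vershynin (2026),
Aden-Ali (2026) and Altschuler and Tikhomirov (2026). There it serves to bound the
specified imbalance. We use it to control all the unspecified ones, by comparing the
allocation probabilities forwards and backwards in time. For reversible chains the
resulting variance inequality is classical (De Masi et al., 1989; Ball, 1992).
Property \eqref{E} rests on Berger's power inequality for the numerical radius (Pearcy,
1966), which Fan, Jiang and Sun (2021) also invoked for Markov chains. Unequal
allocation rules out reversibility and needs further arguments.

Section \ref{sec:proc} defines the procedures and states their properties.
Section \ref{sec:app} applies them to tests of treatment effects, and
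Section \ref{sec:proof} contains the proofs.

\section{Stationary CAR procedures}\label{sec:proc}

\subsection{Framework}

Write $\xi_i=T_i-\rho$. Each procedure carries a hidden state. Before the trial, $U_0$
is drawn from a distribution $\pi$; this draw is part of the randomization. When the
$i$-th unit arrives, $(T_i,U_i)$ is drawn from a distribution that depends only on
$(U_{i-1},X_i)$.

Consider one step with $X_1=x$ held fixed. We call the procedure \emph{stationary} if,
for every $x$, $U_1\sim\pi$ and $\Prob(T_1=1)=\rho$. Its forward and backward biases are
then
$$g_x(u)=\Prob(T_1=1\mid U_0=u)-\rho,\qquad g^*_x(u)=\Prob(T_1=1\mid U_1=u)-\rho .$$
We call a stationary procedure \emph{antithetic} if $g_x^*=-g_x$ $\pi$-almost everywhere
for every $x$. We study three procedures. None uses the distribution of the covariates.

\medskip\noindent{\bf Procedure A} (any $\rho$, any $\phi$). Fix $\sigma>0$. Let
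$\pi=\Nor(0,I_q)$ and $\psi(t)=(-1)\vee(t/2)\wedge1$. For the $i$-th unit put
$v=\phi(X_i)/\sigma$ and $\mu_a(u)=e^{-\|u\|^2/2}\{1-a\psi(\ip uv)\}$.
\begin{enumerate}
\item[(1)] Set $T_i=1$ with probability $\rho-\nu\psi(\ip{U_{i-1}}v)$.
\item[(2)] With probability
$1\wedge\{\mu_{-\xi_i}(U_{i-1}+\xi_iv)/\mu_{\xi_i}(U_{i-1})\}$ set
$U_i=U_{i-1}+\xi_iv$. Otherwise reflect the state:
$U_i=U_{i-1}-2\ip{U_{i-1}}v\,v/\|v\|^2$.
\end{enumerate}
Step (1) is the truncated linear rule of Zhang (2026), applied to the hidden state.
Step (2) is a Metropolis step with a reversal on rejection, as in Horowitz (1991).

\medskip\noindent{\bf Procedure B} ($\rho=1/2$, any $\phi$). Fix
$0<\sigma_1\le\sigma_2\le\cdots$. The state is a sequence $(U^{(1)},U^{(2)},\ldots)$
whose terms are independent $\Nor(0,I_q)$ vectors under $\pi$; each can be generated
when first needed. For the $i$-th unit start at level $k=1$.
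\begin{enumerate}
\item[(1)] Propose $\xi=\pm1/2$ by a fair coin and put
$U'=U^{(k)}+2\xi\phi(X_i)/\sigma_k$.
\item[(2)] With probability $1\wedge\exp\{(\|U^{(k)}\|^2-\|U'\|^2)/2\}$ accept: set
$\xi_i=\xi$ and replace $U^{(k)}$ by $U'$. Otherwise return to (1) at level $k+1$.
\end{enumerate}
This resembles the delayed rejection of Tierney and Mira (1999).

\medskip\noindent{\bf Procedure C} (any $\rho$, bounded $\phi$). Scale the features so
that $|\phi_j|\le1$. Fix an integer $N\ge2$ and $0<\epsilon\le1/6$, and define a
probability density $p$ on $\mathbb R$ by
$$p(u)\propto\prod_{l=1}^NJ\Big(\frac u{lL}\Big),\qquad
J(t)=\frac{6(t-\sin t)}{t^3},\qquad L=6\sum_{l=1}^N\frac1l .$$
The procedure balances all the monomials $\phi^\alpha=\prod_j\phi_j^{\alpha_j}$,
$\alpha\in I=\{0,1,\ldots\}^q$. Let $|\alpha|=\sum_j\alpha_j$, take weights
$a_\alpha\propto(1+|\alpha|)^{-q-1}$ with $\sum_\alpha a_\alpha=\epsilon$, and put
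$v(x)=(a_\alpha\phi(x)^\alpha)_{\alpha\in I}$. The state lies in $\mathbb R^I$, and
under $\pi$ its coordinates are independent with density $p$. With $v=v(x)$, define
$$f_u(t)=\prod_{\alpha\in I}\frac{p(u_\alpha+tv_\alpha)}{p(u_\alpha)},\qquad
c(z)=\frac{1-e^{-\rho z}}{1-e^{-z}}=\sum_{m\ge0}c_mz^m,\qquad
\ell_x(u)=\sum_{m\ge0}c_mf_u^{(m)}(0).$$
\begin{enumerate}
\item[(1)] Set $T_i=1$ with probability $\ell_{X_i}(U_{i-1})$.
\item[(2)] Set $U_i=U_{i-1}+\xi_iv(X_i)$.
\end{enumerate}
Lemma \ref{lem:stat} shows that $|\ell_x-\rho|\le6\epsilon\nu$, so $\ell_x$ is a
probability.

\subsection{Theoretical Properties}

\begin{assumption}\label{as:iid}
The units $O_1,O_2,\ldots$ are independent copies of $O$, and the variables $X_i$,
$Z_i$, $W_i$ are functions of $O_i$. The random draws of the procedure are independent
of the units.
\end{assumption}

This assumption is in force throughout. Write $\phi=\phi(X)$,
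$\Sigma=\Ex[\phi\phi']$, and $\Proj[Z|\phi]$ for the orthogonal projection of $Z$ on the
span of the features. Put
$$b_Z(u)=\Ex[Zg_X(u)],\qquad b^*_Z(u)=\Ex[Zg^*_X(u)] .$$

\begin{theorem}\label{thm:dom}
\begin{description}
\item[\rm(i)] Under a stationary procedure, $\Prob(T_i=1\mid O_1,O_2,\ldots)=\rho$ for
all $i$.
\item[\rm(ii)] Under an antithetic procedure, \eqref{V} holds for every $n$. More
precisely, if $\Ex Z^2<\infty$,
$$\Ex D_n(Z)^2=n\nu\,\Ex Z^2-(n-1)\,\Ex b_Z(U_0)^2
-\Ex\Big(\sum_{i=1}^{n-1}b_Z(U_i)\Big)^2 .$$
\item[\rm(iii)] Under an antithetic procedure, \eqref{E} holds for every $n$.
\end{description}
\end{theorem}

Part (i) is the allocation ratio preserving property of Kuznetsova and Tymofyeyev
(2012). In the next assumption and theorem, $q$, $\phi$ and the law of $O$ may depend
on $n$.

\begin{assumption}\label{as:mom}
For a constant $C_0$, $\Ex\|\phi\|^4\le C_0q^2$ and the nonzero eigenvalues of $\Sigma$
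lie in $[1/C_0,C_0]$.
\end{assumption}

\begin{theorem}\label{thm:A}
\begin{description}
\item[\rm(i)] Procedure A is antithetic for all $\rho$, $\phi$ and $\sigma$.
\item[\rm(ii)] If Assumption \ref{as:mom} holds and $\sigma^2=n^{2/3}q^{1/3}$, then
$\Ex\|\Lambda_n\|^2=O\big(nq\,(q/n)^{1/3}\big)$.
\item[\rm(iii)] Suppose in addition that $q=o(n)$, that $Z$, $\Proj[Z|\phi]$ and $W$
have bounded fourth moments, and that $\Ex W=0$, $\Ex W^2\to\sigma_W^2$ and
$\nu\Ex(Z-\Proj[Z|\phi])^2\to\sigma_Z^2$. Then
\begin{equation}\label{eq:clt}
\Big(\frac{D_n(Z)}{\sqrt n},\ \frac{\sum_{i=1}^nW_i}{\sqrt n}\Big)
\overset d\to\Nor(0,\sigma_Z^2)\times\Nor(0,\sigma_W^2).
\end{equation}
\end{description}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\rho=1/2$.
\begin{description}
\item[\rm(i)] Procedure B assigns every unit almost surely and is antithetic.
\item[\rm(ii)] If $\|\phi\|\le M$ and $\sigma_k=M$ for all $k$, then
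$\Ex\|\Lambda_n\|^2\le qM^2\log_2(1+n/q)$ for all $n$.
\item[\rm(iii)] If $q$ is fixed, $\Ex\|\phi\|^r<\infty$ for some $r>2$, and
$\sigma_k=2^k$, then $\Ex\|\Lambda_n\|^2=O(n^{2/r})$.
\end{description}
\end{theorem}

\begin{theorem}\label{thm:C}
There are constants $\epsilon_q,C_q>0$, depending only on $q$, such that Procedure C with
$\epsilon=\epsilon_qL^{-2}$ has the following properties for every $\rho$ and every
$N\ge2$.
\begin{description}
\item[\rm(i)] It is stationary, and
$\Ex[\|\Lambda_n\|^2\mid O_1,O_2,\ldots]\le C_q\log^6N$ for all $n$.
\item[\rm(ii)] Property \eqref{V} holds for every $n$. The inequality is strict if
$n\ge2$ and $\Ex[Z|\phi]$ is not almost surely zero.
\item[\rm(iii)] If $\rho=1/2$, it is antithetic, so \eqref{E} holds for every $n$. For
every $\rho$ there is an $n_0(\rho)$ such that \eqref{E} holds whenever
$n\ge n_0(\rho)$ and $N=n^2$.
\item[\rm(iv)] If $N$ is fixed, $\Ex Z^2+\Ex W^2<\infty$ and $\Ex W=0$, then
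\eqref{eq:clt} holds with $\sigma_Z^2=\nu\,\Ex\Var(Z|\phi)$ and $\sigma_W^2=\Ex W^2$.
\end{description}
\end{theorem}

The choice $N=2$ gives bounded imbalance and \eqref{V} with no knowledge of $n$. The
dependence on the dimension in Theorems \ref{thm:A} and \ref{thm:B} should be compared
with the next bound. It follows from a standard drift argument (cf.\ Bansal et al.,
2020); Tao and Zhang (2026a) give bounds of this order for the procedures they study.

\begin{proposition}\label{prop:low}
Let $\Sigma=I_q$ and $a=q\min\{\rho,1-\rho\}^2\ge4$. Under every sequential procedure,
$\Ex\|\Lambda_n\|^2\ge\min\{na/2,\ a^2/16\}$.
\end{proposition}

\begin{remark}\label{rk:1}
\begin{description}
\item[\rm(i) Earlier procedures:] The procedure of Zhang (2026) fails \eqref{V} for
every choice of its allocation function $\ell$. Take $\rho=1/2$, $\phi(x)=x$ and
$k(t)=\ell(-t/2)-\ell(t/2)$. Then
$\Ex D_2(Z)^2=\frac12\Ex Z^2-\frac12\Ex[Z_1Z_2k(X_1X_2)]$. If $X$ is uniform on
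$\{\delta,1/\delta\}$ and $\delta$ is small, then $k(\delta^2)k(\delta^{-2})<k(1)^2$, so
some $Z$ has an inflated variance.
\item[\rm(ii) Dimension:] Simple randomization has $\Ex\|\Lambda_n\|^2=\nu nq$ when
$\Sigma=I_q$. By Proposition \ref{prop:low}, a smaller order requires $q=o(n)$, and
Theorem \ref{thm:A} covers this whole range. Tao and Zhang (2026a) prove the analogue of
\eqref{eq:clt}, for square integrable $Z$, when $q=o(n^{\gamma-1/2})$, or when
$q=o(n^{\gamma-\varepsilon})$ and $\phi$ has moments of all orders; here $\gamma<1$.
\item[\rm(iii) Random sampling:] If $Z_1,\ldots,Z_n$ may be an arbitrary fixed
sequence, the absence of inflation forces uncorrelated assignments, because their
covariance matrix has trace $n\nu$. This is the source of the known trade-off, and the
reason why Assumption \ref{as:iid} is needed.
\item[\rm(iv) Unequal allocation:] If $F(U_1)-F(U_0)=\xi_1$ with $F\in L_3(\pi)$, then
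$$0=\Ex[F(U_1)^3-F(U_0)^3]=\tfrac32\Ex\big[\xi_1\{F(U_0)^2+F(U_1)^2\}\big]
-\tfrac12\Ex\xi_1^3 .$$
For an antithetic procedure this forces $\rho=1/2$. So Theorem \ref{thm:C} needs another
argument when $\rho\ne1/2$. We show that the gain from balancing the higher monomials
outweighs the failure of $g^*_x=-g_x$.
\item[\rm(v) Limitations:] Procedures A and B are simple to run. Procedure C has
infinitely many coordinates and large constants, and is mainly of theoretical interest.
We do not know whether \eqref{E} is compatible with bounded imbalance of a continuous
covariate when $\rho\ne1/2$, or whether the logarithm in Theorem \ref{thm:B}(ii) can be
avoided.
\end{description}
\end{remark}

\begin{example}[Discrete covariates]
Let $\phi$ list the level indicators of several factors. Under Procedure C with $N=2$,
all marginal imbalances are bounded in mean square. Applying \eqref{V} to functions of
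the stratum shows that, for every $n$, the covariance matrix of the within-stratum
imbalances is dominated by the one under simple randomization. Zhao et al.\ (2024) found
that this comparison can fail under minimization.
\end{example}

\section{An application}\label{sec:app}

Let $O_i$ include potential responses $Y_i(1),Y_i(2)$ with finite positive variances
$s_1^2,s_2^2$. We observe $Y_i=T_iY_i(1)+(1-T_i)Y_i(2)$, and the treatment effect is
$\tau=\Ex Y(1)-\Ex Y(2)$. Put
$$\widehat\tau_n=\frac1n\sum_{i=1}^n\Big\{\frac{T_iY_i}\rho-\frac{(1-T_i)Y_i}{1-\rho}\Big\}.$$
The subscript SR refers to simple randomization.

\begin{theorem}\label{thm:finite}
\begin{description}
\item[\rm(i)] Under a stationary procedure satisfying \eqref{V},
$\Ex\widehat\tau_n=\tau$ and $\Var(\widehat\tau_n)\le\Var_{\rm SR}(\widehat\tau_n)$.
\item[\rm(ii)] Under \eqref{E},
$\Ex e^{t\widehat\tau_n}\le\Ex_{\rm SR}\,e^{t\widehat\tau_n}$ for all real $t$. For
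responses in $[0,1]$ this gives
$\Prob(|\widehat\tau_n-\tau|\ge x)\le2\exp(-2n\nu^2x^2)$ for all $x>0$.
\item[\rm(iii)] Let $h\ge0$ satisfy $\Ex_{\rm SR}\,h(T_1,X_1,Y_1)\le1$ under a null
hypothesis. Under \eqref{E}, the test that rejects when
$\prod_{i\le n}h(T_i,X_i,Y_i)\ge1/\alpha$ has level at most $\alpha$. The same holds for
mixtures of such products.
\end{description}
\end{theorem}

Thus confidence intervals from the inequalities of Hoeffding, Bennett and Bernstein, and
tests from likelihood ratios or other product e-values, remain valid in finite samples
without any adjustment for the design.

For the classical test, let $N_{n,t}$, $\overline Y_{n,t}$ and $\widehat s_{n,t}^{\,2}$
be the size, sample mean and sample variance of group $t$, and let
$$\mathcal T(n)=\frac{\overline Y_{n,1}-\overline Y_{n,2}}
{(\widehat s_{n,1}^{\,2}/N_{n,1}+\widehat s_{n,2}^{\,2}/N_{n,2})^{1/2}} .$$
Put $\widetilde Y(t)=Y(t)-\Ex Y(t)$,
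$Z=\widetilde Y(1)/\rho+\widetilde Y(2)/(1-\rho)$, $W=\widetilde Y(1)-\widetilde Y(2)$
and $\sigma_e^2=s_1^2/\rho+s_2^2/(1-\rho)$.

\begin{theorem}\label{thm:test}
Let the law of $(Y(1),Y(2))$ be fixed, and let the conditions of
Theorem \ref{thm:A}(iii) or of Theorem \ref{thm:C}(iv) hold for these $Z$ and $W$. Then
$$\sqrt n(\overline Y_{n,1}-\overline Y_{n,2}-\tau)\overset d\to\Nor(0,\sigma_\tau^2),
\qquad\sigma_\tau^2=\sigma_Z^2+\sigma_W^2\le\sigma_e^2,$$
and $\mathcal T(n)\overset d\to\Nor(0,\sigma_\tau^2/\sigma_e^2)$ when $\tau=0$. Under
Procedure C,
$$\sigma_\tau^2=\frac{\Ex\Var(Y(1)|\phi)}\rho+\frac{\Ex\Var(Y(2)|\phi)}{1-\rho}
+\Var\big(\Ex[Y(1)-Y(2)|\phi]\big).$$
\end{theorem}

If $\phi$ is one-to-one, the last expression is the efficiency bound of Hahn (1998).

\section{Proofs of the results}\label{sec:proof}

\subsection{The properties of the CAR procedures}

We write $\|\cdot\|_\pi$ and $\ip\cdot\cdot_\pi$ for the norm and inner product of
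$L_2(\pi)$, and $C$ for absolute constants.

Consider a stationary procedure. Given all the units, the states form a Markov chain
each of whose steps preserves $\pi$. Hence each $U_i$ has law $\pi$ and is independent
of the sequence of units. This proves Theorem \ref{thm:dom}(i), and it gives
\begin{equation}\label{eq:basic}
\Ex[\xi_1^2Z_1^2]=\nu\Ex Z^2,\qquad \Ex[\xi_1Z_1|U_0]=b_Z(U_0),\qquad
\Ex[\xi_1Z_1|U_1]=b_Z^*(U_1).
\end{equation}
Unconditionally, the steps $(U_{i-1},O_i,T_i,U_i)$ form a stationary sequence with the
following Markov property: given $U_j$, the steps $i\le j$ are independent of the steps
$i>j$.

\begin{lemma}\label{lem:var}
Let $\zeta_i$ be a fixed square integrable function of the $i$-th step. Put
$b(U_0)=\Ex[\zeta_1|U_0]$, $b^*(U_1)=\Ex[\zeta_1|U_1]$, $d=b+b^*$ and
$\Gamma_n=\sum_{i=1}^{n-1}b(U_i)$. Then
$$\Ex\Big(\sum_{i=1}^n\zeta_i\Big)^2=n\Ex\zeta_1^2-(n-1)\|b\|_\pi^2-\Ex\Gamma_n^2
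+2\sum_{1\le i\le j<n}\Ex[d(U_i)b(U_j)] .$$
\end{lemma}

\begin{proof}
For $1\le i\le j<n$ the Markov property gives
$\Ex[\zeta_i\zeta_{j+1}]=\Ex[\zeta_ib(U_j)]=\Ex[b^*(U_i)b(U_j)]$. Substitute $b^*=d-b$,
and use $2\sum_{i\le j<n}\Ex[b(U_i)b(U_j)]=\Ex\Gamma_n^2+(n-1)\|b\|_\pi^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:dom}.}
Part (i) was proved above. Part (ii) is Lemma \ref{lem:var} with $\zeta_i=\xi_iZ_i$, for
which $d=0$.

For (iii), by monotone convergence and scaling we may assume that $h$ is bounded and
$\Ex h(T_1,O_1)=1$; the case of mean zero is trivial. Define a bounded operator on the
\emph{complex} space $L_2(\pi)$ by
\begin{equation}\label{eq:op}
\mathcal AG(u)=\Ex[h(T_1,O_1)G(U_1)\mid U_0=u].
\end{equation}
The left side of \eqref{E} is $\ip{\mathcal A^n1}1_\pi$. With $R=h(1,O)-h(0,O)$, we have
$h(T_1,O_1)=\Ex[h(T_1,O_1)|O_1]+\xi_1R_1$. So \eqref{eq:basic} gives
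\begin{equation}\label{eq:fb}
\Ex[h(T_1,O_1)|U_0]=1+b_R(U_0),\qquad\Ex[h(T_1,O_1)|U_1]=1+b^*_R(U_1).
\end{equation}
As $b_R^*=-b_R$, every complex $G\in L_2(\pi)$ satisfies
\begin{equation}\label{eq:radius}
|\ip{\mathcal AG}G_\pi|\le
\tfrac12\Ex\big[h(T_1,O_1)\{|G(U_0)|^2+|G(U_1)|^2\}\big]=\|G\|_\pi^2 .
\end{equation}
We finish with the standard proof of the power inequality. Let $\omega$ be a primitive
$n$-th root of unity and $G_k=\sum_{j=0}^{n-1}\omega^{jk}\mathcal A^j1$. Then
$G_k-\omega^k\mathcal AG_k=1-\mathcal A^n1$ and $n^{-1}\sum_{k=1}^nG_k=1$. Therefore
$$1-\ip{\mathcal A^n1}1_\pi=\frac1n\sum_{k=1}^n
\big\{\|G_k\|_\pi^2-\omega^k\ip{\mathcal AG_k}{G_k}_\pi\big\}.$$
Each summand has a nonnegative real part by \eqref{eq:radius}. \hfill$\Box$

\medskip
Both central limit theorems come from the next lemma.

\begin{lemma}\label{lem:clt}
Consider stationary procedures satisfying \eqref{V}, where all objects except $\rho$ may
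depend on $n$. If $Y$ is uniformly integrable, then $D_n(Y)/n\to0$ in $L_1$. If $R^2$
and $W^2$ are uniformly integrable, $\Ex W=0$, $\nu\Ex R^2\to\sigma_R^2$,
$\Ex W^2\to\sigma_W^2$ and $n\|b_R\|_\pi^2\to0$, then \eqref{eq:clt} holds for $(R,W)$.
\end{lemma}

\begin{proof}
Truncation at $M$ and \eqref{V} give
$\Ex|D_n(Y)|/n\le M/\sqrt n+\Ex[|Y|;|Y|>M]$, which proves the first claim. For real
$s,t$, the variables
$\zeta_{ni}=n^{-1/2}[s\{\xi_iR_i-b_R(U_{i-1})\}+tW_i]$ are martingale differences, and
$n^{-1/2}\sum_i|b_R(U_{i-1})|\to0$ in $L_2$. Since $\xi_i^2=\nu+(1-2\rho)\xi_i$, the
first claim for $Y=R^2$ and $Y=RW$ and the law of large numbers give
$\sum_i\zeta_{ni}^2\to s^2\sigma_R^2+t^2\sigma_W^2$ in probability. Uniform
integrability gives $\Ex\max_i\zeta_{ni}^2\to0$. These two conditions imply that
$\sum_i\zeta_{ni}$ is asymptotically normal with that variance (Hall and Heyde, 1980,
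Theorem 3.2 and the remarks after it).
\end{proof}

For Procedure A put $v=\phi/\sigma$, $s=\|v\|$ and $z=\ip uv/s$, and let $\lambda$ be
the largest eigenvalue of $\Sigma$. Units with $v=0$ leave the state unchanged and
contribute zero to the expectations below.

\begin{lemma}\label{lem:bessel}
For each $x$ let $k_x$ have mean zero under $\Nor(0,1)$, with $L_2$ norm $\|k_x\|$. Then
$G(u)=\Ex[Zk_X(z)]$ satisfies
$\|G\|_\pi^2\le\lambda\sigma^{-2}\,\Ex[Z^2s^{-2}\|k_X\|^2]$.
\end{lemma}

\begin{proof}
Expand $k_x=\sum_{m\ge1}k_m(x)\mathsf h_m$ in orthonormal Hermite polynomials. For unit
vectors $w,w'$, the inner product of $\mathsf h_m(\ip uw)$ and
$\mathsf h_{m'}(\ip u{w'})$ in $L_2(\pi)$ is $\ip w{w'}^m$ if $m=m'$ and zero otherwise.
Hence $\|G\|_\pi^2=\sum_m\|\Ex[Zk_m(X)(v/s)^{\otimes m}]\|^2$. Every scalar $Y$
satisfies $\|\Ex[Yv]\|^2\le\lambda\sigma^{-2}\Ex Y^2$. Apply this to each coordinate of
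$Zk_m(X)s^{-1}(v/s)^{\otimes(m-1)}$ and sum.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:A}.}
(i) Fix $x$ with $v\ne0$, and let $\theta$ be the reflection in the hyperplane
orthogonal to $v$. As $\psi$ is odd, $\Prob(T_1=1)=\rho$ and
$\mu_a\circ\theta=\mu_{-a}$. Given $\xi_1=\xi$, the density of $U_0$ is $\mu_\xi$ times
the Gaussian normalizing constant. The map $u\mapsto\theta(u+\xi v)$ is an involution
that preserves volume. By step (2), $\theta U_1$ is obtained from $U_0$ by a Metropolis
step for $\mu_\xi$ with this proposal. So, given $\xi_1=\xi$, $\theta U_1$ has the law
of $U_0$, and $U_1$ has density $1+\xi\psi(\ip uv)$ with respect to $\pi$. Averaging
over $\xi$ gives $U_1\sim\pi$. Bayes' formula gives
$g_x^*(u)=\nu\psi(\ip uv)=-g_x(u)$.

(ii) We first show that the probability of a reflection, given $(U_0,X_1,T_1)$ with
$U_0=u$, is at most
\begin{equation}\label{eq:rej}
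1\wedge\{s(1+|z|)\}^3 .
\end{equation}
We may assume $s(1+|z|)\le1$. Then $\psi$ is linear at both points that occur in step
(2). With $y=\xi sz+\xi^2s^2/2$ and $\kappa=1+\xi^2s^2/4$, the ratio in that step is
$e^{-y}(\kappa+y/2)/(\kappa-y/2)$. As $|y|\le s(1+|z|)\le1$, its logarithm
$2\operatorname{artanh}(y/2\kappa)-y$ is at most $|y|s^2/4+|y|^3/9$ in absolute value.
This proves \eqref{eq:rej}.

Write $U_i-U_{i-1}=(\xi_i-e_i)v_i$. Here $e_1=\xi_1+2z/s$ after a reflection, and
$e_1=0$ otherwise. The bound \eqref{eq:rej} is at most $\{s(1+|z|)\}^j$ for $j=1,2,3$.
Hence
$$\Ex[e_1^2|X_1]\le Cs,\qquad \big|\Ex[e_1|U_0,X_1]\big|\le3s^2(1+|z|)^4 .$$
The last conditional mean has the form $k_{X_1}(z)$. Each $k_x$ has mean zero, because
$\xi_1$ and $U_1-U_0$ have mean zero given $X_1$. Also $\|k_x\|\le Cs^2$. For
$Q=\ip\beta\phi$ we have
$$D_n(Q)=\sigma\ip\beta{U_n-U_0}+\sum_{i=1}^ne_iQ_i .$$
The first term has second moment at most $4\sigma^2\|\beta\|^2$. Split the last sum into
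a martingale and the $n$ conditional means $\Ex[e_iQ_i|U_{i-1}]$, and bound each of the
latter by Lemma \ref{lem:bessel}. This gives
\begin{equation}\label{eq:Abound}
\Ex D_n(Q)^2\le C\Big\{\sigma^2\|\beta\|^2+\frac n\sigma\Ex[Q^2\|\phi\|]
+\frac{n^2\lambda}{\sigma^4}\Ex[Q^2\|\phi\|^2]\Big\}.
\end{equation}
Sum over the coordinate vectors $\beta$ and note that
$\sigma^2/n=\sqrt q/\sigma=nq/\sigma^4=(q/n)^{1/3}$. This proves (ii).

(iii) Let $Q=\Proj[Z|\phi]=\ip\beta\phi$ with $\beta$ in the range of $\Sigma$, so that
$\|\beta\|^2\le C_0\Ex Z^2$. By \eqref{eq:Abound} and the Cauchy--Schwarz inequality,
$\Ex D_n(Q)^2/n=O((q/n)^{1/3})\to0$. The residual $R=Z-Q$ has $\Ex[Rv]=0$. Hence
$b_R(u)=-\nu\Ex[R\{\psi(sz)-sz/2\}]$. The function in braces is odd in $z$ and bounded
by $s^2z^2$. Lemma \ref{lem:bessel} gives
$$n\|b_R\|_\pi^2\le3n\lambda\sigma^{-4}\Ex[R^2\|\phi\|^2]=O\big((q/n)^{1/3}\big)\to0,$$
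and Lemma \ref{lem:clt} applies. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:B}.}
(i) Fix $x$. Under $\pi$ the decisions at different levels are independent. Level $l$
rejects with probability equal to the total variation distance between $\Nor(0,1)$ and
$\Nor(\|\phi(x)\|/\sigma_l,1)$. This is at most $\|\phi(x)\|/(2\sigma_l)$, and it is
bounded away from one uniformly in $l$. So some level accepts almost surely.

Given the other coordinates of the state, the density of the event that $U^{(k)}=u$ and
that $\xi$ is accepted at level $k$ is proportional to
$$\min\big\{e^{-\|u\|^2/2},\ e^{-\|u+2\xi\phi(x)/\sigma_k\|^2/2}\big\}.$$
This is invariant under $(u,\xi)\mapsto(u+2\xi\phi(x)/\sigma_k,-\xi)$, and the other
coordinates do not move. Hence $(U_0,\xi_1,U_1)$ and $(U_1,-\xi_1,U_0)$ have the same
law, which proves (i).

For (ii) and (iii), write $\Lambda_n=\frac12\sum_k\sigma_k(U_n^{(k)}-U_0^{(k)})$, a sum
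with finitely many nonzero terms. Changing the signs of $U_0^{(k)}$ and of all proposals
at level $k$ preserves the law of the process and all decisions. It changes the sign of
the $k$-th term only, so the terms are orthogonal. The $k$-th term has second moment at
most $q\sigma_k^2$. We can also bound it by Lemma \ref{lem:var}, applied to the
coordinates of $U_i^{(k)}-U_{i-1}^{(k)}$, for which $d=0$ by the symmetry just proved.
Thus
$$\Ex\|\Lambda_n\|^2\le\sum_{k\ge1}\min\Big\{q\sigma_k^2,\ \frac n4
\Ex\Big[\|\phi\|^2\prod_{l<k}\Big(1\wedge\frac{\|\phi\|}{2\sigma_l}\Big)\Big]\Big\}.$$
In case (ii) this is at most $qM^2S(n/q)$, where
$S(x)=\sum_{k\ge1}\min\{1,x2^{-k-1}\}$. We have $S(x)=x/2$ for $x\le4$, and
$S(2x)=S(x)+1$ for $x\ge2$. So $S(x)\le\log_2x$ for $x\ge2$, and $S(x)\le\log_2(1+x)$
for all $x\ge0$.

In case (iii) let $j=\lceil r-2\rceil$. For $k>j$, the last $j$ factors show that the
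product is at most $(2^{j-k}\|\phi\|)^{r-2}$. The sum is therefore of order
$1+\sum_k\min\{4^k,n2^{-k(r-2)}\}=O(n^{2/r})$. \hfill$\Box$

\medskip\noindent{\bf Proof of Proposition \ref{prop:low}.}
Let $r_n=\Ex\|\Lambda_n\|^2$. As $X_{n+1}$ is independent of $\Lambda_n$,
$\Ex|\ip{\Lambda_n}{\phi(X_{n+1})}|\le\sqrt{r_n}$. So
$r_{n+1}\ge r_n-2\sqrt{r_n}+a$. If $r_n\le a^2/16$, then $r_{n+1}\ge r_n+a/2$. Otherwise
$r_{n+1}\ge a^2/16$, because $r-2\sqrt r$ increases on $[1,\infty)$. Induction completes
the proof. \hfill$\Box$

\medskip
We turn to Procedure C. Let $U$ have density $p$, let $\varsigma^2=\Ex U^2$, and write
$\bar u=(-4NL)\vee u\wedge(4NL)$.

\begin{lemma}\label{lem:p}
The density $p$ is positive, even and entire, and $|p^{(m)}|\le p$ on $\mathbb R$ for
all $m$. Moreover $1\le\varsigma\le CL$, and there is an absolute $c_*\in(0,1)$ such
that
$$\Ex(U-\bar U)^2\le CL^22^{-N},\qquad
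\Ex e^{t\bar U}\le e^{CL^2t^2}\quad\text{for }|t|\le c_*/L .$$
\end{lemma}

\begin{proof}
We have $J(t)=3\int_0^1(1-s)^2\cos(ts)\,ds$. So $1-t^2/20\le J\le1$ and
$|J^{(m)}|\le1$. For $m\ge1$ the function $k(s)=s^m(1-s)^2$ has $k(0)=k(1)=k'(1)=0$ and
$|k'(0)|+\int_0^1|k''|\le4(m+1)$. Two integrations by parts give
$|J^{(m)}(t)|\le12(m+1)/t^2$. Also $J\ge1/2$ for $|t|\le3$, and
$4/t^2\le J\le8/t^2$ for $|t|\ge3$. Hence $|J^{(m)}|\le3(m+1)J\le6^mJ$. Leibniz's rule
gives $|p^{(m)}|\le\{\sum_l6/(lL)\}^mp=p$.

The product $\prod_lJ(t/l)$ is at least $1/2$ on $[-1,1]$, so the density of $U/L$ is at
most this product. For $|t|\ge4k$ and $1\le k\le N$, it is at most $2^{1-k}\cdot8/t^2$.
Thus $\Prob(|\bar U|>4kL)\le2^{3-k}$ for all $k\ge1$. With symmetry, this gives the
exponential bound. For $|t|\ge4N$ the product is at most $C2^{-N}t^{-4}$, which gives
the bound on $\Ex(U-\bar U)^2$. Together these give $\varsigma\le CL$. Finally
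$1=-\int up'(u)\,du\le\Ex|U|\le\varsigma$.
\end{proof}

For $\alpha_1,\ldots,\alpha_m\in I$ with $m\ge1$, put
$H_{\alpha_1\ldots\alpha_m}(u)=\prod_\alpha p^{(k_\alpha)}(u_\alpha)/p(u_\alpha)$, where
$k_\alpha$ counts the occurrences of $\alpha$ in the list. These functions are bounded
by one, and each factor with $k_\alpha\ge1$ has mean zero. Multiplying the Taylor series
of the factors of $f_u$ gives a series dominated by $e^{\epsilon|t|}$. So $f_u$ is
entire, and
\begin{equation}\label{eq:fm}
f_u^{(m)}(0)=\sum_{\alpha_1,\ldots,\alpha_m}v_{\alpha_1}\cdots v_{\alpha_m}
H_{\alpha_1\ldots\alpha_m}(u),\qquad|f_u^{(m)}(0)|\le\epsilon^m .
\end{equation}

\begin{lemma}\label{lem:stat}
We have $c_0=\rho$, $c_1=\nu/2$, $|c_m|\le5\nu$ for $m\ge1$, and
$|\ell_x-\rho|\le6\epsilon\nu$. Procedure C is stationary, with
$$g_x(u)=\sum_{m\ge1}c_mf_u^{(m)}(0),\qquad
g^*_x(u)=\sum_{m\ge1}(-1)^mc_mf_u^{(m)}(0).$$
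It is antithetic if $\rho=1/2$.
\end{lemma}

\begin{proof}
The values of $c_0$ and $c_1$ are immediate. The function $c$ is analytic on the closed
unit disc. On $|z|=1$ we have $|1-e^{-z}|\ge3-e$. The error bound for linear
interpolation of $t\mapsto e^{-tz}$ on $[0,1]$ gives
$$|(c(z)-\rho)(1-e^{-z})|=|1-\rho+\rho e^{-z}-e^{-\rho z}|\le e\nu/2 .$$
Cauchy's estimate yields $|c_m|\le5\nu$. Then \eqref{eq:fm} gives the bound on $\ell_x$
and shows that $\int\ell_x\,d\pi=\rho$.

For bounded measurable $G$ and real $t$,
$$\int G(u-tv)\,\pi(du)=\int G(u)f_u(t)\,\pi(du).$$
Indeed, the factors of $f_u(t)$ are independent with mean one, and their partial
products converge uniformly in $u$. This proves the formula when $G$ depends on finitely
many coordinates, and hence in general.

For $w(z)=\sum w_mz^m$ analytic on the closed unit disc, write
$w\{u\}=\sum w_mf_u^{(m)}(0)$. From $f_{u+tv}(t')f_u(t)=f_u(t+t')$ and Taylor's formula,
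$$\ell_x(u+tv)f_u(t)=\sum_mc_mf_u^{(m)}(t)=\big(e^{tz}c(z)\big)\{u\},$$
and the same holds with $1-\ell_x$ and $1-c$. Take $t=\rho-1$ for $T_1=1$ and $t=\rho$
for $T_1=0$. Direct calculation gives
$$e^{(\rho-1)z}c(z)=c(-z),\qquad e^{\rho z}\{1-c(z)\}=1-c(-z).$$
So the law of $U_1$ has $\pi$-density $c(-z)\{u\}$ on the event $T_1=1$, and
$1-c(-z)\{u\}$ on the event $T_1=0$. This proves stationarity and the formula for
$g_x^*$. If $\rho=1/2$, then $c(z)=1/(1+e^{-z/2})$, so $c(z)+c(-z)=1$.
\end{proof}

Enumerate $I$ so that $|\alpha|$ is nondecreasing, and write $\preceq$ for this order.
Suppose that $G=\sum_\alpha G_\alpha$, where $G_\alpha$ depends only on the coordinates
up to $\alpha$ and has mean zero in $u_\alpha$. Let $[G]_r$ be the $\ell_r$ norm of the
sequence $(\sup|G_\alpha|)_\alpha$. The triangle inequality, orthogonality and the
Azuma--Hoeffding inequality give
\begin{equation}\label{eq:mart}
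\sup|G|\le[G]_1,\qquad\|G\|_\pi\le[G]_2,\qquad\log\int e^G\,d\pi\le[G]_2^2/2 .
\end{equation}
Put $\eta=10\sum_{m\ge2}m^{q+2}\epsilon^{m-1}$. The ratio $\eta/\epsilon$ is bounded in
terms of $q$. We choose $\epsilon_q$ so that $\eta L^2$ is below a small absolute
constant, to be determined by the requirements below. In particular $\eta\le1/2$.

The next lemma is the reason for including all monomials. It says that the failure of
the antithetic property in a direction $Z$ is small compared with the correlation of $Z$
with the balanced features.

\begin{lemma}\label{lem:alg}
There are linear maps $\mathcal B,\mathcal B^*:\ell_2(I)\to L_2(\pi)$ with
$b_Z=\mathcal By$ and $b_Z^*=\mathcal B^*y$ whenever $y=\nu\Ex[Zv(X)]$, such that
$$[\mathcal By]_r\le\|y\|_r,\qquad[\mathcal B^*y]_r\le\|y\|_r,\qquad
[\mathcal By+\mathcal B^*y]_r\le\eta\|y\|_r,\qquad r=1,2 .$$
\end{lemma}

\begin{proof}
Define
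$$\mathcal G_my=\sum_{\alpha_1,\ldots,\alpha_m}
\frac{a_{\alpha_1}\cdots a_{\alpha_m}}{a_{\alpha_1+\cdots+\alpha_m}}\,
y_{\alpha_1+\cdots+\alpha_m}H_{\alpha_1\ldots\alpha_m},$$
with the terms grouped by the last index $\alpha$ of the list in the order $\preceq$.
Each group $G_\alpha$ is a finite sum that depends only on the coordinates up to
$\alpha$ and has mean zero in $u_\alpha$. If $\alpha_2,\ldots,\alpha_m\preceq\alpha$,
then $a_\alpha\le m^{q+1}a_{\alpha+\alpha_2+\cdots+\alpha_m}$. There are $m$ positions
for $\alpha$ in the list, so
$$\sup|G_\alpha|\le m^{q+2}\sum_{\alpha_2,\ldots,\alpha_m\in I}
a_{\alpha_2}\cdots a_{\alpha_m}|y_{\alpha+\alpha_2+\cdots+\alpha_m}| .$$
Minkowski's inequality gives $[\mathcal G_my]_r\le m^{q+2}\epsilon^{m-1}\|y\|_r$. Set
$\mathcal B=\nu^{-1}\sum_{m\ge1}c_m\mathcal G_m$ and
$\mathcal B^*=\nu^{-1}\sum_{m\ge1}(-1)^mc_m\mathcal G_m$. The three bounds follow from
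$c_1=\nu/2$ and $|c_m|\le5\nu$; in the third, the terms with $m=1$ cancel. A product of
monomials is a monomial, so \eqref{eq:fm} gives
$\Ex[Zf_u^{(m)}(0)]=\nu^{-1}\mathcal G_my(u)$ for $y=\nu\Ex[Zv(X)]$. Now apply
Lemma \ref{lem:stat}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:C}.}
Write $v=v(X)$. For $\beta\in\ell_2(I)$ the series $F(u)=\sum\beta_\alpha u_\alpha$
converges in $L_2(\pi)$, and step (2) gives
\begin{equation}\label{eq:cob}
D_n(\ip\beta v)=F(U_n)-F(U_0),\qquad\|F\|_\pi=\varsigma\|\beta\| .
\end{equation}

(i) Stationarity is in Lemma \ref{lem:stat}. Given the units, $U_0$ and $U_n$ have law
$\pi$. So the conditional second moment of $D_n(\phi^\alpha)$ is at most
$4\varsigma^2/a_\alpha^2$. For $|\alpha|=1$ this is at most a constant depending on $q$
times $L^6$, and $L\le C\log N$.

(ii) For $n=1$ there is equality, so let $n\ge2$. Put $K=8\varsigma^2$, and let $\beta$
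minimize $n\nu\Ex(Z-\ip\beta v)^2+K\|\beta\|^2$ over $\ell_2(I)$. Put $Q=\ip\beta v$,
$R=Z-Q$ and $y=\nu\Ex[Rv]$. The normal equations read $ny=K\beta$. Hence
\begin{equation}\label{eq:ridge}
n\nu\Ex[RQ]=K\|\beta\|^2,\qquad
n\nu\Ex Z^2=n\nu\Ex R^2+2K\|\beta\|^2+n\nu\Ex Q^2 .
\end{equation}
Use the notation of Lemma \ref{lem:var} with $\zeta_i=\xi_iR_i$. By Lemma \ref{lem:alg},
$n\|b\|_\pi\le K\|\beta\|$ and $n\|d\|_\pi\le\eta K\|\beta\|$. Therefore
$$\Ex D_n(R)^2\le n\nu\Ex R^2-\Ex\Gamma_n^2+\eta K^2\|\beta\|^2 .$$
Write $F_i=F(U_i)$. The Markov property gives
\begin{align*}
\Ex[D_n(R)(F_n-F_0)]&=\sum_{i=1}^n\Ex[b^*(U_i)F_n]-\sum_{i=0}^{n-1}\Ex[b(U_i)F_0]\\
&=-\Ex[\Gamma_n(F_0+F_n)]+\sum_{i=1}^{n-1}\Ex[d(U_i)F_n]+\ip{b^*-b}F_\pi .
\end{align*}
The middle term is at most $\eta K\varsigma\|\beta\|^2$. The last equals
$\Ex[\xi_1R_1(F_1-F_0)]=\nu\Ex[RQ]=K\|\beta\|^2/n$. Completing the square,
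$$-\Ex\Gamma_n^2-2\Ex[\Gamma_n(F_0+F_n)]+\Ex(F_n-F_0)^2
\le\Ex(F_0+F_n)^2+\Ex(F_n-F_0)^2=4\varsigma^2\|\beta\|^2 .$$
Since $D_n(Z)=D_n(R)+F_n-F_0$, we obtain
$$\Ex D_n(Z)^2\le n\nu\Ex R^2+
\big(4\varsigma^2+2K/n+\eta K^2+2\eta K\varsigma\big)\|\beta\|^2 .$$
We require $\eta\le1/(20\varsigma^2)$, which is possible as $\varsigma\le CL$. Then
$\eta K^2+2\eta K\varsigma\le80\eta\varsigma^4\le4\varsigma^2$, and the bracket is at
most $2K$. By \eqref{eq:ridge},
$$\Ex D_n(Z)^2\le n\nu\Ex Z^2-n\nu\Ex Q^2 .$$
If $Q=0$ almost surely, then \eqref{eq:ridge} gives $\beta=0$, so $\Ex[Zv]=0$.
Polynomials are dense in $L_2$ of the law of the bounded vector $\phi$, so then
$\Ex[Z|\phi]=0$. This proves (ii).

(iii) The case $\rho=1/2$ is in Lemma \ref{lem:stat}. Let $\rho$ be arbitrary and
$N=n^2$, so that $L=O(\log n)$. We may assume that
$h_0(O)=\rho h(1,O)+(1-\rho)h(0,O)$ has mean one. Reweighting the law of $O$ by $h_0$
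and replacing $h$ by $h/h_0$ changes neither side of \eqref{E}. So we may assume
$h_0\equiv1$, and then $h\le1/\nu$.

\emph{Step 1: removing the balanced part of $h$.} Let
$M(\beta)=\Ex[h(T_1,O_1)e^{-\xi_1\ip\beta{v(X_1)}}]$. Then $\log M$ is convex and
$M(0)=1$. Put $\beta_0=c_*/(8L)$ and $K=2(C_1+2)L^2$, where $C_1$ is the absolute
constant in Step 2. Let $\beta$ minimize $n\log M(\beta)+K\|\beta\|^2/2$ over
$\{\beta\in\ell_2(I):\|\beta\|_\infty\le\beta_0\}$. Put
$$\tilde h(T,O)=h(T,O)e^{-(T-\rho)\ip\beta v}/M(\beta),\qquad
R=\tilde h(1,O)-\tilde h(0,O),\qquad y=\nu\Ex[Rv].$$
Then $\Ex\tilde h(T_1,O_1)=1$, $\tilde h\le e^2/\nu$, and
$y=\Ex[\tilde h(T_1,O_1)\xi_1v(X_1)]=-\nabla\log M(\beta)$. In particular $\|y\|\le1$.
The optimality conditions are
\begin{equation}\label{eq:kkt}
ny=K\beta+\delta,\qquad\delta_\alpha\beta_\alpha=\beta_0|\delta_\alpha|
\quad\text{for all }\alpha .
\end{equation}
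Here $\delta$ has finite support, because $\beta\in\ell_2(I)$. By convexity,
\begin{equation}\label{eq:gain}
n\log M(\beta)\le-n\ip y\beta=-K\|\beta\|^2-\beta_0\|\delta\|_1 .
\end{equation}
With $\Pi=\prod_{i\le n}\tilde h(T_i,O_i)$ and $\Delta=F(U_n)-F(U_0)$, \eqref{eq:cob}
shows that the left side of \eqref{E} is $M(\beta)^n\Ex[\Pi e^\Delta]$. Put
$\bar F(u)=\sum\beta_\alpha\bar u_\alpha$ and $\bar\Delta=\bar F(U_n)-\bar F(U_0)$.

\emph{Step 2: a bound for $\Ex[\Pi e^{\bar\Delta}]$.} We use a multiplicative
forward--backward decomposition, in the spirit of Lyons and Zheng (1988), started from
each time $j$. Let $b=\mathcal By$ and $b^*=\mathcal B^*y$, and for $0\le j\le n$ put
$$\Pi_j=\Pi\,\exp\Big\{-\sum_{i=1}^jb^*(U_i)-\sum_{i=j}^{n-1}b(U_i)\Big\}.$$
Identity \eqref{eq:fb} holds for $\tilde h$, as it uses only stationarity. Integrate out
the steps $1,\ldots,j$ in this order, and the steps $n,\ldots,j+1$ in this order, using
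the Markov property and $(1+x)e^{-x}\le1$. This gives $\Ex[\Pi_j|U_j]\le1$.

Take weights $w_0=w_n=(1-\eta)/2$ and $w_j=\eta/(n-1)$ for $0<j<n$, and set
$$V_0=w_0b-\bar F,\qquad V_n=w_nb^*+\bar F,\qquad
V_j=\Big(\sum_{i\le j}w_i\Big)b+\Big(\sum_{i\ge j}w_i\Big)b^*\quad(0<j<n).$$
Then $\Pi e^{\bar\Delta}=\prod_j(\Pi_je^{V_j(U_j)/w_j})^{w_j}$. H\"older's inequality
gives
\begin{equation}\label{eq:holder}
\log\Ex[\Pi e^{\bar\Delta}]\le\sum_{j=0}^nw_j\log\int e^{V_j/w_j}\,d\pi .
\end{equation}
For $0<j<n$, both coefficients in $V_j$ are within $\eta/2$ of $1/2$. By
Lemma \ref{lem:alg} and \eqref{eq:kkt}, $V_j=V_j'+V_j''$ with
$[V_j']_2\le2\eta K\|\beta\|/n$ and $[V_j'']_1\le2\eta\|\delta\|_1/n$. By
\eqref{eq:mart}, these $j$ contribute at most
$2\eta K^2\|\beta\|^2+2\eta\|\delta\|_1$ to \eqref{eq:holder}.

For $j=0$ and $j=n$, split $b$ and $b^*$ in the same way, and separate $\bar F$ by the
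Cauchy--Schwarz inequality. Lemma \ref{lem:p} applies to each coordinate, because
$2|\beta_\alpha|/w_0\le c_*/L$. These two terms contribute at most
$\|\delta\|_1/n+(K^2/n^2+C_1L^2)\|\beta\|^2$, with $C_1$ absolute. Thus
\begin{equation}\label{eq:loss}
\log\Ex[\Pi e^{\bar\Delta}]\le(2\eta K^2+K^2/n^2+C_1L^2)\|\beta\|^2
+(2\eta+1/n)\|\delta\|_1 .
\end{equation}

\emph{Step 3: the truncation error.} Let $\hat F=F-\bar F$ and
$\hat\Delta=\Delta-\bar\Delta$. The function $\hat F$ has mean zero, and
$\|\hat F\|_\pi\le CL2^{-n^2/2}\|\beta\|$ by Lemma \ref{lem:p}. Truncation is a
contraction, so $|\Delta|$ and $|\bar\Delta|$ are at most
$n\|\beta\|_\infty\le n(1\wedge\|\beta\|)$. With $C_\rho=e^2/\nu$, it follows that
$$\Ex\big[\Pi\,|e^\Delta-e^{\bar\Delta}-\hat\Delta|\big]
\le2ne^nC_\rho^n\|\beta\|\,\|\hat F\|_\pi .$$
Let $\mathcal A$ be the operator \eqref{eq:op} for $\tilde h$. Its norm is at most
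$C_\rho$, and $\mathcal A^n1-1=\sum_{k<n}\mathcal A^kb$. The same holds for its adjoint
with $b^*$. Hence
$$|\Ex[\Pi\hat\Delta]|
=\big|\ip{\mathcal A^n\hat F}1_\pi-\ip{\mathcal A^n1}{\hat F}_\pi\big|
\le2nC_\rho^n\|y\|\,\|\hat F\|_\pi .$$
If $\delta=0$, then $\|y\|=K\|\beta\|/n$. Otherwise $\|\beta\|\ge\beta_0$, and
$\|y\|\le1\le\|\beta\|/\beta_0$. In both cases the factor $2^{-n^2/2}$ dominates all the
others. So, for $n\ge n_0(\rho)$,
\begin{equation}\label{eq:trunc}
\Ex[\Pi e^\Delta]\le\Ex[\Pi e^{\bar\Delta}]+\|\beta\|^2 .
\end{equation}

\emph{Step 4: conclusion.} We require $4\eta K\le1$ and $4\eta\le\beta_0$; both hold
when $\eta L^2$ is small. Enlarge $n_0(\rho)$ so that $K\le n$ and $2/n\le\beta_0$.
Since $e^x+t\le e^{x+t}$ for $x,t\ge0$, \eqref{eq:loss} and \eqref{eq:trunc} give
$$\log\Ex[\Pi e^\Delta]\le(K/2+2+C_1L^2)\|\beta\|^2+\beta_0\|\delta\|_1
\le K\|\beta\|^2+\beta_0\|\delta\|_1 .$$
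With \eqref{eq:gain} this yields $M(\beta)^n\Ex[\Pi e^\Delta]\le1$, which is \eqref{E}.

(iv) For a polynomial $Q$ in $\phi$, $D_n(Q)$ is bounded in $L_2$ by \eqref{eq:cob}. By
(ii),
$$\limsup_{n\to\infty}n^{-1}\Ex D_n(\Ex[Z|\phi])^2\le\nu\Ex(\Ex[Z|\phi]-Q)^2,$$
and the right side can be made arbitrarily small. For $R=Z-\Ex[Z|\phi]$ we have $b_R=0$,
because $g_x$ depends on $x$ only through $\phi(x)$. Apply Lemma \ref{lem:clt}.
\hfill$\Box$

\subsection{The properties of the tests}

\noindent{\bf Proof of Theorem \ref{thm:finite}.}
We have
$$n\widehat\tau_n=\sum_{i=1}^n\{Y_i(1)-Y_i(2)\}
+D_n\Big(\frac{Y(1)}\rho+\frac{Y(2)}{1-\rho}\Big).$$
By Theorem \ref{thm:dom}(i), the second term has mean zero given the units. So the two
terms are uncorrelated, and \eqref{V} gives (i). For (ii), apply \eqref{E} to
$h=\exp[(t/n)\{TY/\rho-(1-T)Y/(1-\rho)\}]$. For responses in $[0,1]$, the expression in
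braces ranges over an interval of length $1/\nu$, so Hoeffding's lemma and Markov's
inequality give the tail bound. Part (iii) follows from \eqref{E} and Markov's
inequality. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:test}.}
The first claim of Lemma \ref{lem:clt} gives $N_{n,1}/n\to\rho$ and
$\widehat s_{n,t}^{\,2}\to s_t^2$ in probability. By \eqref{V},
$D_n(\widetilde Y(t))=O_P(\sqrt n)$. As in Zhang (2026), it follows that
$$\sqrt n(\overline Y_{n,1}-\overline Y_{n,2}-\tau)
=n^{-1/2}\Big\{D_n(Z)+\sum_{i=1}^nW_i\Big\}+o_P(1).$$
The limits now follow from \eqref{eq:clt}. Expanding the squares gives
$\nu\Ex Z^2+\Ex W^2=\sigma_e^2$, so $\sigma_\tau^2\le\sigma_e^2$. The same expansion for
the residuals $Y(t)-\Ex[Y(t)|\phi]$, together with
$\Ex W^2=\Ex\Var(W|\phi)+\Var(\Ex[W|\phi])$, gives the last formula. \hfill$\Box$

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

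\noindent\hspace*{-1.5em}Aden-Ali, I. (2026). Optimal online discrepancy minimization in
linear time. arXiv:2607.04388.

Altschuler, D. J. and Tikhomirov, K. (2026). Online Beck--Fiala down to logarithmic
sparsity. arXiv:2607.14238.

Arbour, D., Dimmery, D., Mai, T. and Rao, A. (2022). Online balanced experimental
design. arXiv:2203.02025.

Ball, K. (1992). Markov chains, Riesz transforms and Lipschitz maps.
\emph{Geom. Funct. Anal.} 2, 137--172.

Bansal, N., Jiang, H., Singla, S. and Sinha, M. (2020). Online vector balancing and
geometric discrepancy. \emph{Proc. 52nd ACM Symposium on Theory of Computing}.

De Masi, A., Ferrari, P. A., Goldstein, S. and Wick, W. D. (1989). An invariance
principle for reversible Markov processes. \emph{J. Statist. Phys.} 55, 787--855.

Efron, B. (1971). Forcing a sequential experiment to be balanced.
\emph{Biometrika} 58, 403--417.

Fan, J., Jiang, B. and Sun, Q. (2021). Hoeffding's inequality for general Markov chains
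and its applications to statistical learning. \emph{J. Mach. Learn. Res.} 22.

Fang, H. and Ma, W. (2026). A general (non-Markovian) framework for covariate adaptive
randomization: achieving balance while eliminating the shift. arXiv:2602.22648.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric
estimation of average treatment effects. \emph{Econometrica} 66, 315--331.

Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}.
Academic Press.

Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in
randomized experiments with the Gram--Schmidt walk design.
\emph{J. Amer. Statist. Assoc.} 119, 2934--2946.

Horowitz, A. M. (1991). A generalized guided Monte Carlo algorithm.
\emph{Phys. Lett. B} 268, 247--252.

Kuznetsova, O. M. and Tymofyeyev, Y. (2012). Preserving the allocation ratio at every
allocation with biased coin randomization and minimization in studies with unequal
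allocation. \emph{Stat. Med.} 31, 701--723.

Liu, X., Hu, F. and Ma, W. (2025). The properties of covariate-adaptive randomization
procedures with possibly unequal allocation ratio. \emph{Ann. Appl. Stat.} 19, 907--925.

Liu, Y. P., Sah, A. and Sawhney, M. (2022). A Gaussian fixed point random walk.
\emph{Proc. 13th Innovations in Theoretical Computer Science Conference}.

Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a
Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 249--271.

Ma, W., Li, P., Zhang, L.-X. and Hu, F. (2024). A new and unified family of covariate
adaptive randomization procedures and their properties.
\emph{J. Amer. Statist. Assoc.} 119, 151--162.

Pearcy, C. (1966). An elementary proof of the power inequality for the numerical radius.
\emph{Michigan Math. J.} 13, 289--291.

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for
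prognostic factors in the controlled clinical trial. \emph{Biometrics} 31, 103--115.

Smirnov, G. and Vershynin, R. (2026). Discrepancy and Fisher information. Preprint.

Tao, Y. and Zhang, L.-X. (2026a). Theoretical properties of covariate-adaptive
randomization with a diverging number of covariates. arXiv:2608.13442.

Tao, Y. and Zhang, L.-X. (2026b). An improved minimization method: eliminating shift and
variance inflation while maintaining marginal balance. arXiv:2611.08378.

Tierney, L. and Mira, A. (1999). Some adaptive Monte Carlo methods for Bayesian
inference. \emph{Stat. Med.} 18, 2507--2515.

Zhang, L.-X. (2026). Covariate-adaptive randomization in clinical trials without
inflated variances. arXiv:2602.10760.

Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2024). Consistent covariances estimation for
stratum imbalances under minimization method for covariate-adaptive randomization.
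\emph{Scand. J. Stat.} 51, 861--890.
\par\endgroup

\end{document}
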